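\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\re}{\mathbb{R}}
\DeclareMathOperator{\er}{\mathbf{E}}
\DeclareMathOperator{\pr}{\mathbf{P}}

\title{Left tail asymptotics for exponential functionals of L\'evy processes: the general case with negative jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I$ be the exponential functional of a L\'evy process that drifts to $-\infty$ and has negative jumps. With no further assumption, we find the order of magnitude of $\pr(I\le t)$ as $t\to0$. Up to multiplicative constants it is the tail, at $\log(1/t)$, of an explicit series of independent random variables built from the large negative jumps alone. This answers a question of Rivero. We deduce a variational formula for $\log\pr(I\le t)$ in the same generality. We also obtain exact equivalents when the negative jumps are bounded, in which case a non-constant periodic factor always appears, and when their tail is log-concave and lighter than every exponential.
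\end{abstract}

\section{Introduction and main results}

Throughout, $\xi$ is a real L\'evy process with L\'evy measure $\Pi$ and infinite lifetime, such that $\xi_s\to-\infty$ a.s. Its exponential functional
$$I:=\int_0^\infty e^{\xi_s}\,ds$$
is then finite. The surveys \cite{BY05,MS} describe the theory of this random variable and its applications. We write
$$N(x):=\Pi(-\infty,-x),\quad x>0,\qquad b:=\sup\{x>0:N(x)>0\},$$
and we assume that $\xi$ has negative jumps, so that $0<b\le\infty$.

Large values of $I$ are explained by large values of the supremum of $\xi$, and this principle leads to precise estimates of the right tail \cite{MZ,R,AR}. In \cite{R}, Rivero raised the problem of finding the rate at which $\pr(I\le t)$ decreases as $t\to0$. He pointed out that for a general L\'evy process not even a conjecture was available. Processes without negative jumps have been treated by Pardo \cite{P} and by Patie and Savov \cite{PS21}. In the presence of negative jumps, and leaving aside families with an explicit law, the results we know of are the following.

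Suppose first that, for some $\alpha\ge0$,
\begin{enumerate}
\item[(E)] $N(x+y)/N(x)\to e^{-\alpha y}$ as $x\to\infty$, for all $y\in\re$.
\end{enumerate}
When $-\xi$ is a subordinator, Pardo, Rivero and van Schaik \cite{PRS} found the behaviour of the density of $I$ at zero, which gives
\begin{equation}\label{onejump}
\pr(I\le t)\sim\frac{\er(I^{-\alpha})}{1+\alpha}\,t\,N(\log(1/t)),\qquad t\to0.
\end{equation}
Arista and Rivero \cite{AR} carried this over to two-sided processes, with a further hypothesis when $\alpha>0$. At the other extreme, if $-\xi$ is a Poisson process then the decay is of log-normal type \cite{BY02,BBY}. Finally, under the assumption
\begin{enumerate}
\item[(M)] $\kappa(s):=\log\er(e^{-s\xi_1})<\infty$ for all $s>0$,
\end{enumerate}
Minchev \cite{M} recently bounded the density of $I$ from below by $c\exp\{-C\log^2(1/t)\}$ for small $t$. He used this to settle a conjecture of Bertoin and Yor on moment determinacy.

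Our purpose is to solve the problem for every process with negative jumps. The answer is suggested by the following heuristic. To have $I\le e^{-u}$, the process should jump down within a time of order $e^{-u}$. A jump of size at least $x_1$ occurs in that time with probability about $e^{-u}N(x_1)$. The process then has a time of order $e^{-(u-x_1)}$ for a second jump, and so on until $x_1+\dots+x_n=u$. Multiplying these probabilities gives
$$\prod_{k=1}^n e^{-(x_k+\dots+x_n)}N(x_k)=\prod_{k=1}^n e^{-kx_k}N(x_k).$$
The estimate (\ref{onejump}) corresponds to $n=1$. In general the relevant values of $n$ are unbounded, and they can vary irregularly with $u$.

Accordingly, fix any $\delta\in(0,b)$ and put $m_k=\int_\delta^\infty e^{-kx}N(x)dx$. Let $X_1,X_2,\dots$ be independent random variables with
$$\pr(X_k=0)=\frac1{1+m_k},\qquad \pr(X_k\in dx)=\frac{e^{-kx}N(x)}{1+m_k}\,dx,\quad x>\delta.$$
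Since $\sum m_k<\infty$, only finitely many of them are non-zero. Our main result is the following.

\begin{teo}\label{teo1}
Let $\xi$ be any L\'evy process that drifts to $-\infty$ and has negative jumps, and let $\delta\in(0,b)$. There are constants $c,C\in(0,\infty)$ such that
$$c\,\pr\Big(\sum_{k\ge1}X_k>\log(1/t)\Big)\le\pr(I\le t)\le C\,\pr\Big(\sum_{k\ge1}X_k>\log(1/t)\Big),\qquad t>0.$$
\end{teo}

No moment or regularity condition is needed, and the argument $\log(1/t)$ is the same on both sides. In particular, the drift, the Gaussian part, the positive jumps and the negative jumps of size at most $\delta$ affect $\pr(I\le t)$ only by a bounded factor. The ratio of the two probabilities in Theorem~\ref{teo1} need not converge; see Remark~\ref{rem}.

On the logarithmic scale, the heuristic gives a deterministic formula. Put $R(x)=\log^+(1/N(x))\in[0,\infty]$ and
$$J(u):=\inf\Big\{\sum_{k=1}^n\big(kx_k+R(x_k)\big):\ n\ge1,\ x_1,\dots,x_n>0,\ x_1+\dots+x_n\ge u\Big\}.$$
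Observe that $u\le J(u)<\infty$.

\begin{teo}\label{teo2}
Under the hypotheses of Theorem~\ref{teo1}, $-\log\pr(I\le e^{-u})\sim J(u)$ as $u\to\infty$. More precisely,
$$-C\sqrt{J(u)}\,\log J(u)\le\log\pr(I\le e^{-u})+J(u)\le C\sqrt{J(u)},\qquad u\ge2.$$
Furthermore, as $u\to\infty$:
\begin{enumerate}
\item[(a)] if $R(x)/x\to\alpha\in[0,\infty)$, then $J(u)\sim(1+\alpha)u$;
\item[(b)] if $R(x)\sim\rho x^\beta$ with $\rho>0$ and $\beta>1$, then
$J(u)\sim\frac{\beta^2}{2\beta-1}\,\rho^{1/\beta}(\beta-1)^{1/\beta-1}\,u^{2-1/\beta}$;
\item[(c)] if $b<\infty$, then $J(u)\sim u^2/(2b)$.
\end{enumerate}
\end{teo}

For instance, for a jump diffusion with Gaussian jumps of variance $\varsigma^2$ we get $-\log\pr(I\le t)\sim\frac{2\sqrt2}{3\varsigma}(\log(1/t))^{3/2}$.

We next turn to exact equivalents. Assume (M), which is automatic if $b<\infty$. Then $\mu:=-\er(\xi_1)\in(0,\infty)$. For $s\ge1$, let $Y_s$ have density proportional to $e^{sx}N(x)1_{\{x>\delta\}}$. For $s\ge2$, let
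$$\Gamma_s=\{s-1,s-2,\dots\}\cap[1,\infty),\qquad T_s=\sum_{j\in\Gamma_s}Y_j,$$
with independent summands. We denote by $\sigma(s)^2$ the variance of $T_s$, and by $p(s)$ the value of its density at its mean. The notation $f\asymp g$ means that $f/g$ is bounded away from $0$ and $\infty$.

\begin{teo}\label{teo3}
Assume the hypotheses of Theorem~\ref{teo1}.
\begin{enumerate}
\item[(i)] Suppose that $b<\infty$. For small $t$, define the integer $n=n(t)$ and the number $x=x(t)$ by
$$\frac{\kappa(n)}{n}\le\frac1t<\frac{\kappa(n+1)}{n+1},\qquad x=\log\frac{n}{t\kappa(n)}.$$
There is a continuous, strictly positive, $b$-periodic function $\omega$ such that
$$\pr(I\le t)\sim\mu\,\kappa(1)\cdots\kappa(n-1)\,\frac{t^n}{n!}\;\omega(x)\,e^{-x(x+b)/(2b)},\qquad t\to0.$$
The function $\omega$ is never constant.
\item[(ii)] Suppose that $b=\infty$, that (M) holds, and that $N$ is log-concave on $[\delta,\infty)$. Let $s=s(t)$ be the smallest $s\ge2$ with $\er(T_s)\ge\log(1/t)$. Then
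$$\pr(I\le t)\sim\frac{p(s)}{s}\,\er(I^{-s})\,t^s,\qquad t\to0,$$
and $p(s)\asymp1/\sigma(s)$. If moreover $R$ is $C^2$ near infinity, with $R''(x)\asymp x^{\beta-2}$ for some $\beta>1$, then $p(s)\sim1/(\sigma(s)\sqrt{2\pi})$.
\end{enumerate}
\end{teo}

In (ii) we have $\er(I^{-s})=\er(I^{-s_0})\prod_{j\in\Gamma_s}\kappa(j)/j$, where $s_0=\min\Gamma_s\in[1,2)$; see (\ref{rec}) below. An eventually log-concave tail $N$ that is not covered by Theorem~\ref{teo3} satisfies (E). Applied to a Poisson process, assertion (i) shows that the order $\sqrt J\log J$ of the error in Theorem~\ref{teo2} is attained.

Some of the objects above have antecedents. For subordinators, the Mellin transform of $I$ is an infinite product \cite{MZ,AJR}. The laws of the $X_k$ are truncated versions of the undershoot laws that Alili, Jedidi and Rivero \cite{AJR} relate to $I$. In the Poisson case, the distribution function of $I$ solves a pantograph equation, for which periodic corrections are classical \cite{KM}.

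The proof of Theorem~\ref{teo1} uses no transforms. It starts from the well-known link between $I$ and the ruin of a generalized Ornstein--Uhlenbeck process (see e.g.\ \cite{Pa}). From this we derive a comparison principle in Section~\ref{sec2}. The key estimate is (\ref{ratio}), which says that a displacement of size $\delta$ gains less than the cost $e^{-u}$ of a jump. It is obtained in Section~\ref{sec3} from the product structure of the series $\sum X_k$, and Theorems~\ref{teo1} and~\ref{teo2} follow. Theorem~\ref{teo3} is proved in Section~\ref{sec4} by exponential tilting. We deal only with the distribution function, and do not address the corresponding estimates for the density.

\section{Some preliminaries}\label{sec2}

The letters $c,C$ denote positive finite constants that may change from line to line. Let $\nu$ be the measure on $(\delta,\infty)$ with $\nu(x,\infty)=N(x)$ for $x\ge\delta$. Its mass is $\lambda:=N(\delta)>0$. We put
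$$Kf(u)=\int f(u-x)\,\nu(dx).$$
Write $\xi=\xi^\circ-\eta$, where $\eta$ is a compound Poisson process with L\'evy measure $\nu$, and $\xi^\circ$ is an independent L\'evy process with jumps in $[-\delta,\infty)$. For bounded $C^2$ functions $f$, the generator $L^\circ$ of $\xi^\circ$ satisfies
\begin{equation}\label{Lzero}
|L^\circ f(u)|\le C\sup_{v\ge u-\delta}|f(v)|+C\sup_{|v-u|\le\delta}\big(|f'(v)|+|f''(v)|\big).
\end{equation}
Let $I_0$ be the exponential functional of $-\eta$, let $S=\sum_kX_k$, and set
$$F(u)=\pr(I\le e^{-u}),\qquad F_0(u)=\pr(I_0\le e^{-u}),\qquad G(u)=\pr(S>u),\qquad u\in\re.$$
Theorem~\ref{teo1} says that $F\asymp G$ on $\re$.

These three functions are strictly positive. This is clear for $G$. For $F$, and hence for $F_0$, use the inequality
$$I\le\int_0^se^{\xi^\circ_r}dr+e^{\xi_s^\circ-\eta_s}\widetilde I,$$
where $\widetilde I$ is a copy of $I$ independent of the past at time $s$. The integral tends to $0$ with $s$, while $\eta_s$ is unbounded and independent of the other variables. We also recall that the law of $I$ has no atoms, since $\xi$ is not deterministic \cite[Theorem 3.9]{BLM}.

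Let $A_s=\int_0^se^{\xi_r}dr$. Given $u\in\re$, put $\tau=\inf\{s:A_s=e^{-u}\}$ and
$$U_s=\xi_s-\log(e^{-u}-A_s),\qquad s<\tau.$$
Then $U_0=u$ and $dU_s=d\xi_s+e^{U_s}ds$, so the generator of $U$ is
$$\mathcal Af(u)=e^uf'(u)+Kf(u)-\lambda f(u)+L^\circ f(u).$$
If $I>e^{-u}$, then $\tau<\infty$ and $U_s\to+\infty$ as $s\uparrow\tau$. If $I<e^{-u}$, then $\tau=\infty$ and $U_s\to-\infty$.

Fix a level $u_0<u$ and let $T=\inf\{s<\tau:U_s\le u_0\}$, with $\inf\emptyset=\infty$. Almost surely, $I\le e^{-u}$ implies $T<\infty$. The strong Markov property of $\xi$ therefore gives $F(u)=\er(F(U_T);T<\infty)$, whence
\begin{equation}\label{hit}
F(u_0)\pr(T<\infty)\le F(u)\le\pr(T<\infty).
\end{equation}
This leads to the following comparison principle.

\begin{lemma}\label{comp}
Let $W:\re\to(0,\infty)$ be bounded, non-increasing and absolutely continuous near $+\infty$, with $W(+\infty)=0$. Suppose that, for some $\theta\in(0,1)$ and almost all large $u$,
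\begin{equation}\label{Ha}
|e^uW'(u)+KW(u)|\le Ce^{\theta u}W(u).
\end{equation}
Suppose also that either $\xi=-\eta$, or $W\in C^2(\re)$ and, for all large $u$,
\begin{equation}\label{Hb}
\sup_{|v-u|\le\delta}\big(W(v)+|W'(v)|+|W''(v)|\big)\le Ce^{\theta u}W(u).
\end{equation}
Then $F\asymp W$ on $\re$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{drift}
\int(x\wedge2)\,W(u-x)\,\nu(dx)\ge(1+c)\,e^uW(u)\qquad\text{for large }u.
\end{equation}
Dividing (\ref{Ha}) by $e^u$ and integrating gives $(1-o(1))W(u)\le\int_u^\infty e^{-v}KW(v)dv$. Bound $W(v-x)$ by $W(u-x)$ if $v\le u+x$, and by $W(u)$ otherwise. This yields
$$(1-o(1))\,e^uW(u)\le\int(1-e^{-x})W(u-x)\,\nu(dx).$$
Since $\sup_{x>\delta}(1-e^{-x})/(x\wedge2)<1$, we obtain (\ref{drift}).

Now take $0<\gamma<1-\theta$ and a smooth non-decreasing function $g:\re\to[1,3]$ with $g(u)=3-e^{-\gamma u}$ for $u\ge0$. For $u\ge2$ and $x>0$, concavity and monotonicity give $g(u)-g(u-x)\ge(x\wedge2)g'(u)$. We have
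\begin{align*}
\mathcal A(gW)(u)={}&g(u)\big(e^uW'(u)+KW(u)\big)+(L^\circ-\lambda)(gW)(u)\\
&+e^uW(u)g'(u)-\int\big(g(u)-g(u-x)\big)W(u-x)\,\nu(dx).
\end{align*}
The first line is $O(e^{\theta u}W(u))$, by (\ref{Ha}), (\ref{Hb}) and (\ref{Lzero}); note that $L^\circ=0$ if $\xi=-\eta$. The same bound holds for $\mathcal AW(u)$. By (\ref{drift}), the second line is at most $-c\gamma e^{(1-\gamma)u}W(u)$, and so it dominates. Hence there is a $u_0$ such that $f_+=gW$ and $f_-=(4-g)W$ satisfy
$$\mathcal Af_+\le0\le\mathcal Af_-\quad\text{on }[u_0,\infty),\qquad W\le f_\pm\le3W\quad\text{on }\re.$$
When $\xi=-\eta$, the first pair of inequalities is understood almost everywhere.

Start $U$ at $u>u_0$, and let $\tau_n$ be the first time it exceeds $n$. By It\^o's formula, $f_+(U_{s\wedge T\wedge\tau_n})$ is a bounded supermartingale and $f_-(U_{s\wedge T\wedge\tau_n})$ is a bounded submartingale. When $\xi=-\eta$, absolute continuity suffices for this, because between jumps $U$ is smooth with positive derivative. Let $n\to\infty$ and then $s\to\infty$. On $\{T=\infty\}$ the process a.s.\ explodes to $+\infty$, where $f_\pm$ vanish. Therefore
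$$3W(u)\ge\er(f_+(U_T);T<\infty)\ge W(u_0)\pr(T<\infty),$$
$$W(u)\le\er(f_-(U_T);T<\infty)\le3\|W\|_\infty\pr(T<\infty).$$
With (\ref{hit}), this proves that $F\asymp W$ on $(u_0,\infty)$. On $(-\infty,u_0]$ both functions are bounded away from $0$ and $\infty$.
\end{proof}

\section{Proof of Theorems~\ref{teo1} and~\ref{teo2}}\label{sec3}

The function $G$ need not be smooth. We therefore apply Lemma~\ref{comp} twice, passing through $F_0$. The next two lemmas provide its hypotheses.

\begin{lemma}\label{lemG}
There is a $\theta\in(0,1)$ such that
\begin{equation}\label{ratio}
G(u-\delta)\le Ce^{\theta u^+}G(u),\qquad u\in\re.
\end{equation}
Moreover, $G$ is absolutely continuous on $(0,\infty)$, and $W=G$ satisfies (\ref{Ha}).
\end{lemma}

\begin{lemma}\label{lemF}
The function $F_0$ is $C^2$ on $\re$, and
\begin{equation}\label{eqF}
e^uF_0'(u)+KF_0(u)=\lambda F_0(u),\qquad u\in\re.
\end{equation}
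Moreover, $|F_0'(u)|+|F_0''(u)|\le C(1+u)^2F_0(u)$ for $u\ge0$.
\end{lemma}

We deduce Theorem~\ref{teo1} before proving these lemmas.

\begin{proof}[Proof of Theorem~\ref{teo1}]
Apply Lemma~\ref{comp} to the process $-\eta$ with $W=G$. This gives $F_0\asymp G$, so $F_0$ also satisfies (\ref{ratio}). Combining this with Lemma~\ref{lemF}, we see that $W=F_0$ satisfies (\ref{Ha}) and (\ref{Hb}) with any exponent in $(\theta,1)$. Lemma~\ref{comp}, applied now to $\xi$, gives $F\asymp F_0\asymp G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemG}]
It is enough to prove (\ref{ratio}) for $u\ge1$. Choose $a\in(\delta,b)$ and an integer $r\ge1$ with $a+\delta/r<b$. Put $n=\lfloor u/a\rfloor+r$. If $S\le u$, then at least $r$ of the variables $X_1,\dots,X_n$ are smaller than $a$. So either one of $X_1,\dots,X_n$ vanishes, or $r$ of them lie in $(\delta,a)$. In each case we estimate the cost of increasing $S$ by $\delta$.

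Let $k\le n$. We have $m_k\ge N(a)\int_\delta^ae^{-kx}dx\ge ce^{-k\delta}/k$. By independence,
$$\pr(S>u-\delta,\,X_k=0)=\frac1{m_k}\pr(S-X_k>u-\delta,\,X_k>\delta)\le Cne^{n\delta}G(u).$$
Next let $B\subset\{1,\dots,n\}$ have $r$ elements. For $k\in B$ and $x\in(\delta,a)$, the density of $X_k$ at $x$ is at most $e^{n\delta/r}\lambda/N(a+\delta/r)$ times its density at $x+\delta/r$. Translating these $r$ coordinates by $\delta/r$, we get
$$\pr\big(S>u-\delta,\ X_k\in(\delta,a)\text{ for all }k\in B\big)\le Ce^{n\delta}G(u).$$
Summing over $k$ and $B$ gives $G(u-\delta)-G(u)\le C(n^2+n^r)e^{n\delta}G(u)$. This proves (\ref{ratio}) for any $\theta\in(\delta/a,1)$.

For $k\ge0$, put $\pi_k(dx)=e^{-kx}N(x)1_{\{x>\delta\}}dx$, and let $q=\prod_{k\ge1}(1+m_k)^{-1}>0$. The law of $S$ is
\begin{equation}\label{lawS}
Q=q\sum_{n\ge0}\ \sum_{1\le k_1<\dots<k_n}\pi_{k_1}*\dots*\pi_{k_n},
\end{equation}
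where the empty convolution is the unit mass at $0$. Thus $Q$ is absolutely continuous on $(0,\infty)$. Multiplication by the exponential function distributes over convolution and turns $\pi_k$ into $\pi_{k-1}$. Hence
$$e^uQ(du)=Q(du)+\pi_0*Q(du).$$
The density of $\pi_0*Q$ at $u>\delta$ is
$$\er\big(N(u-S);S<u-\delta\big)=\int\pr(u-x<S<u-\delta)\,\nu(dx).$$
So, for almost all $u>\delta$,
\begin{equation}\label{eqG}
-(e^u-1)G'(u)=KG(u)-\lambda G(u-\delta).
\end{equation}
Equivalently, $e^uG'(u)+KG(u)=G'(u)+\lambda G(u-\delta)$. In view of (\ref{ratio}), it remains to show that $|G'(u)|\le Ce^{\theta u}G(u)$ for almost all large $u$.

By (\ref{ratio}), for $u>\delta$ and $v\in[u,u+\delta]$ we have $KG(v)\ge KG(u+\delta)\ge ce^{-\theta u}KG(u)$. Integrating $-G'$ over this interval and using (\ref{eqG}), we obtain
$$G(u)\ge ce^{-(1+\theta)u}KG(u)-\lambda e^{-u}G(u-\delta).$$
The last term is $O(G(u))$, so $KG(u)\le Ce^{(1+\theta)u}G(u)$. Inserting this in (\ref{eqG}) gives the required bound.
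\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemF}]
Conditioning on the first jump of $\eta$ gives
\begin{equation}\label{first}
\pr(I_0\le t)=\int_0^te^{-\lambda(t-s)}\int\pr(I_0\le se^x)\,\nu(dx)\,ds.
\end{equation}
So $F_0$ is $C^1$ and satisfies (\ref{eqF}). With $t=e^{-u}$, that equation shows that
$$0\le-F_0'(u)\le\lambda t\pr(I_0>t)\le\lambda\er(I_0)<\infty.$$
We may therefore differentiate under $K$. It follows that $F_0$ is $C^2$, with
\begin{equation}\label{second}
F_0''(u)=-F_0'(u)-e^{-u}\big(KF_0'(u)-\lambda F_0'(u)\big).
\end{equation}

Put $\varrho=-F_0'/F_0$ and $\varrho^*(u)=\sup_{v\le u}\varrho(v)<\infty$. Fix $u\ge0$ and let $y=1+\varrho^*(u-\delta/2)$. For $v\in[u,u+\delta/2]$ and $x>\delta$ we have $F_0(v-x)\ge e^{-(y-1)(v-u)}F_0(u-x)$. Using (\ref{eqF}) in the first and last steps below,
$$(1+\lambda e^{-u})F_0(u)\ge\int_u^\infty e^{-v}KF_0(v)\,dv\ge e^{-u}KF_0(u)\,\frac{1-e^{-y\delta/2}}{y}\ge\frac{\varrho(u)F_0(u)}{y+2/\delta}.$$
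Thus the numbers $\varrho_j=\varrho^*(j\delta/2)$ satisfy
$$\varrho_{j+1}\le(1+\lambda e^{-j\delta/2})(\varrho_j+1+2/\delta),\qquad j\ge0.$$
The product of the first factors converges, so $\varrho^*(u)\le C(1+u)$ for $u\ge0$. This is the bound on $F_0'$. The bound on $F_0''$ follows from (\ref{second}), because
$$|KF_0'(u)|\le\varrho^*(u)KF_0(u)=\varrho^*(u)\big(e^u\varrho(u)+\lambda\big)F_0(u).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo2}]
By Theorem~\ref{teo1} it is enough to estimate $G$, and we may choose $\delta<b/2$. Write $J=J(u)$, and call $\sum_k(kx_k+R(x_k))$ the cost of the sequence $(x_k)$.

\emph{Upper bound.} For $x>\delta$ we have $N(x)\le\lambda_1e^{-R(x)}$, where $\lambda_1=\lambda\vee1$. Let $\epsilon=J^{-1/2}<1$. If $1\le k_1<\dots<k_n$, $x_i>\delta$ and $\sum x_i>u$, then $k_i\ge i$, and so
$$\prod_ie^{-k_ix_i}N(x_i)\le e^{-(1-\epsilon)J}\prod_i\lambda_1e^{-\epsilon k_ix_i}.$$
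Inserting this in (\ref{lawS}), we get
\begin{align*}
\log G(u)&\le-(1-\epsilon)J+\sum_{k\ge1}\log\Big(1+\frac{\lambda_1e^{-\epsilon k\delta}}{\epsilon k}\Big)\\
&\le-J+\epsilon J+\frac1\epsilon\int_0^\infty\log\Big(1+\frac{\lambda_1e^{-\delta y}}y\Big)dy\le-J+C\sqrt J.
\end{align*}

\emph{Lower bound.} Take a sequence $(x_k)$ with sum at least $u$ and cost at most $J+1$. We may assume that it is non-increasing, since this rearrangement does not raise the cost. Let $i$ be the number of terms larger than $2\delta$, let $w$ be the sum of the other terms, and let $l=\lfloor w/(2\delta)\rfloor$. Put $n=i+l+2$, and define $y_k=x_k$ for $k\le i$ and $y_k=2\delta$ for $i<k\le n$. Then $\sum y_k\ge u+2\delta$.

Since $x_k\le2\delta$ for $k>i$, we have $\sum_{k>i}kx_k\ge\sum_{k=i+1}^{i+l}2\delta k$. Consequently $\delta(i+l)^2\le J+1$, so that $n\le C\sqrt J$. For the same reason, the cost of $(y_k)$ is at most $J+1+4\delta n+nR(2\delta)\le J+C\sqrt J$. As $N$ is non-increasing and $N\ge e^{-R}$,
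$$G(u)\ge\pr\big(y_k-\delta/n<X_k<y_k\text{ for all }k\le n\big)\ge q\,(\delta/n)^n\,e^{-J-C\sqrt J}.$$
This gives the lower bound.

\emph{The particular cases.} In (a), $J(u)\le u+R(u)$. Conversely, for every $\epsilon>0$,
$$kx+R(x)\ge(1+\alpha-\epsilon)x-C_\epsilon1_{\{k<1+\alpha\}},$$
and the claim follows by summation.

For (b) and (c), consider the non-decreasing function $\ell(v)=\inf_{x>0}(v+R(x))/x$. With $u_k=x_k+\dots+x_n$ and $u_{n+1}=0$, the cost of $(x_k)$ equals $\sum_k(u_k+R(x_k))$. Each term satisfies
$$u_k+R(x_k)\ge x_k\ell(u_k)\ge\int_{u_{k+1}}^{u_k}\ell(v)dv,$$
so $J(u)\ge\int_0^u\ell(v)dv$.

In (c) we have $\ell(v)\ge v/b$. The matching upper bound comes from taking all the $x_k$ equal to $b-\epsilon$.

In (b) we have $\ell(v)\sim\beta\rho^{1/\beta}(\beta-1)^{1/\beta-1}v^{1-1/\beta}$, and the infimum is asymptotically attained at $x(v)=(v/(\rho(\beta-1)))^{1/\beta}=o(v)$. Start from $u_1=u$ and take $x_k=x(u_k)$ until $u_k$ falls below a large fixed level. Then finish at a bounded cost. The total cost is $(1+o(1))\int_0^u\ell(v)dv$, which is the announced expression.
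\end{proof}

\section{Proof of Theorem~\ref{teo3}}\label{sec4}

Assume (M). Put $M(z)=\er(I^{-z})$ and $H(z)=\kappa(z)/z$, with $H(0)=\mu$. By strict convexity of $\kappa$, the function $H$ is positive and increasing on $[0,\infty)$. It is known \cite{CPY,BY02,PS18} that all the negative moments of $I$ are finite, and that
\begin{equation}\label{rec}
M(z+1)=H(z)M(z),\qquad\Re z\ge0.
\end{equation}
Let $Z_s$ have law $e^{sx}\pr(-\log I\in dx)/M(s)$. Then
\begin{equation}\label{tilt}
\frac{se^{su}F(u)}{M(s)}=s\er f\big(s(Z_s-u)\big),\qquad f(x):=e^{-x}1_{\{x\ge0\}}.
\end{equation}

We use the classical smoothing method for local limit theorems. By a \emph{test function} we mean a continuous integrable function $\varphi$ whose Fourier transform $\widehat\varphi(y)=\int e^{-iyx}\varphi(x)dx$ vanishes outside some interval $[-A,A]$. For such a function and any random variable $V$,
\begin{equation}\label{inv}
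s\er\varphi\big(s(V-u)\big)=\frac1{2\pi}\int_{-As}^{As}\widehat\varphi(y/s)\,e^{-iyu}\er(e^{iyV})\,dy.
\end{equation}
There are test functions $\varphi_-\le f\le\varphi_+$ with $\int(\varphi_+-\varphi_-)$ arbitrarily small \cite{GV}. So it will suffice to estimate the right-hand side of (\ref{tilt}) with a test function in place of $f$.

Let $\Lambda(z)=\int_\delta^\infty e^{zx}N(x)dx$. For $s\ge1$, set
$$\chi_s(y)=\frac{\Lambda(s+iy)}{\Lambda(s)}=\er(e^{iyY_s}),\qquad\widetilde\chi_s(y)=\frac{H(s+iy)}{H(s)},\qquad\varepsilon_s=\frac{se^{\delta s}}{\Lambda(s)}.$$
Let $v(s)$ be the variance of $Y_s$. It is the derivative of $s\mapsto\er(Y_s)$, and $v'(s)$ is the third central moment of $Y_s$. By (\ref{rec}), if $1\le r\le s$ and $s-r$ is an integer, then
\begin{equation}\label{prod}
\er(e^{iyZ_s})=\er(e^{iyZ_r})\,\widetilde\chi_r(y)\widetilde\chi_{r+1}(y)\cdots\widetilde\chi_{s-1}(y).
\end{equation}

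\begin{lemma}\label{four}
We have $\varepsilon_s\le Ce^{-cs}$ for $s\ge1$, and
\begin{gather}
H(z)=\Lambda(z)+O(|z|e^{\delta\Re z}),\qquad\Re z\ge1,\label{HL}\\
|\widetilde\chi_s(y)-\chi_s(y)|\le C(1+|y|)\varepsilon_s,\qquad s\ge1,\ y\in\re.\label{chi}
\end{gather}
Furthermore, fix $A>0$. Let $1\le r\le s$ with $s-r$ an integer, and let $|y|\le As$. Let $P$ be a product over $j\in\{r,r+1,\dots,s-1\}$, with at most one index omitted, of factors equal to $|\chi_j(y)|$ or $|\widetilde\chi_j(y)|$. Then $P\le C$ if $|y|\le r^2$, and $P\le Ce^{-c|y|}$ if $|y|\ge r^2$. The constants do not depend on $r,s,y$.
\end{lemma}

\begin{proof}
For $a\in(\delta,b)$ we have $\Lambda(s)\ge ce^{as}$, which gives the bound on $\varepsilon_s$. By Fubini's theorem,
$$z\Lambda(z)=\int(e^{zx}-e^{z\delta})\,\nu(dx).$$
Hence $\kappa(z)-z\Lambda(z)$ is the sum of $\lambda(e^{z\delta}-1)$ and the Laplace exponent of $-\xi^\circ$. By the L\'evy--Khintchine formula this is $O(|z|^2e^{\delta\Re z})$, which proves (\ref{HL}). In particular $H\asymp\Lambda$ on $[1,\infty)$, and (\ref{chi}) follows.

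The same formula for $z\Lambda(z)$ gives $|y\Lambda(s+iy)|\le2(s\Lambda(s)+\lambda e^{s\delta})$. So $|\chi_s(y)|\le C_0s/|y|$ for some $C_0\ge1$. Together with (\ref{chi}), this shows that the $j$-th factor of $P$ is at most
$$\min(1,C_0j/|y|)\,\big(1+C(1+|y|)^2e^{-cj}\big).$$
The product of the second terms over $j\ge r$ is bounded if $|y|\le r^2$, and it never exceeds $\exp\{C\log^2(2+|y|)\}$. If $r^2\le|y|\le As$, then the first term is at most $1/2$ for at least $c|y|-\sqrt{|y|}-2$ of the indices. The bounds on $P$ follow.
\end{proof}

\subsection{Proof of assertion (i)}

Put $c_n=\log H(n)$ and
$$D_n(z)=\er\big(e^{z(Z_n-c_n)}\big)=\frac{M(n+z)}{M(n)H(n)^z},\qquad\Re z>-n.$$
Since $0<Y_n\le b$, we have $\er(e^{zY_n})=e^{z\er(Y_n)}(1+O(v(n)))$, locally uniformly in $z\in\mathbb C$. Also $|v'|\le bv$, so
$$\sum_{n\ge1}v(n)\le e^b\int_1^\infty v(s)ds\le be^b.$$
By (\ref{rec}) and (\ref{HL}), locally uniformly in $z$ as $n\to\infty$,
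\begin{equation}\label{Dn}
D_{n+1}(z)=D_n(z)\,\frac{H(n+z)}{H(n)}\Big(\frac{H(n)}{H(n+1)}\Big)^z=D_n(z)\big(1+O(v(n)+e^{-cn})\big).
\end{equation}
Thus $D_n$ converges locally uniformly to an entire function $D$. Consequently $Z_n-c_n$ converges in law, and $D$ is the moment generating function of the limit.

By (\ref{prod}) and Lemma~\ref{four} with $r=1$, we have $|D_n(iy)|\le Ce^{-c|y|}$ for $|y|\le An$. So the limit law has a bounded continuous density $\Theta$. Dominated convergence in (\ref{inv}) shows that, for every test function,
$$n\er\varphi\big(n(Z_n-u)\big)-\Theta(u-c_n)\int\varphi\longrightarrow0\qquad\text{uniformly in }u.$$
Hence, by (\ref{tilt}),
\begin{equation}\label{llt}
\frac{ne^{nu}F(u)}{M(n)}=\Theta(u-c_n)+o(1),\qquad n\to\infty,\quad\text{uniformly in }u\in\re.
\end{equation}

Next, $D_n(z+1)=D_n(z)H(n+z)/H(n)$, and $Y_n\to b$ in probability. Therefore $D(z+1)=e^{bz}D(z)$, that is, $e^x\Theta(x)=\Theta(x-b)$. This says that
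$$\omega(x):=\Theta(x)e^{x(x+b)/(2b)}$$
is $b$-periodic. By (\ref{rec}), $M(n)/n=\mu\kappa(1)\cdots\kappa(n-1)/n!$. For $u=\log(1/t)$ and $n=n(t)$, the number $x=u-c_n$ lies in $[0,c_{n+1}-c_n)$, and $c_{n+1}-c_n\to b$. So (\ref{llt}) gives the announced equivalent, provided that $\Theta>0$.

\emph{Positivity.} Consider first the process $-\eta$, and give its associated objects the subscript $0$. Here $H_0(z)=\int_0^be^{zx}N(x\vee\delta)dx$, so each $\widetilde\chi_j$ is a characteristic function. By (\ref{prod}), $Z_n-c_n$ then has the law of $Z_1+V_n$, with $V_n$ independent of $Z_1$. The sequence $(V_n)$ is tight, because $Z_n-c_n$ converges in law. So $\Theta_0$ is the density of $Z_1+V$ for some independent $V$.

By (\ref{first}), $I_0$ is the sum of an exponential variable and an independent non-negative variable whose support contains $0$. Its density, and hence that of $Z_1$, is therefore continuous and strictly positive. It follows that $\Theta_0$ is bounded away from $0$ on compact sets.

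For general $\xi$, (\ref{HL}) gives $H(n)/H_0(n)=1+O(e^{-cn})$. Hence $M(n)/M_0(n)$ has a finite positive limit, and $c_n-\log H_0(n)\to0$. Since $F\ge cF_0$ by Theorem~\ref{teo1}, (\ref{llt}) implies that $\Theta\ge c\Theta_0>0$.

\emph{The function $\omega$ is not constant.} Otherwise $\Theta$ would be Gaussian, and $D$ would have no zeros. Let $\phi_h$ and $\phi_{\widehat h}$ be the Laplace exponents of the upward and downward ladder height processes of $\xi$. The latter process is not killed, it has jumps, and these are at most $b$. Let $d$ be its drift and $\overline\Pi_{\widehat h}$ the tail of its L\'evy measure. The Wiener--Hopf factorization \cite[Chapter VI]{Be}, suitably normalized and continued to $\Re z\ge0$, reads
$$H(z)=\phi_h(z)B(z),\qquad B(z):=\frac{\phi_{\widehat h}(-z)}{-z}=d+\int_0^be^{zx}\,\overline\Pi_{\widehat h}(x)\,dx.$$
The function $B$ is entire of exponential type, and it is the transform of a measure that is not a point mass. By Hadamard's theorem it has a zero $z_0$. We have $\Re z_0\ge0$, because $\Re\phi_{\widehat h}(w)>0$ when $\Re w>0$. Then (\ref{rec}) gives $M(z_0+n)=0$ for all $n\ge1$, so $D(z_0)=0$. \qed

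\begin{remark}\label{rem}
Let $\eta$ be a standard Poisson process, and compare the processes $-\eta_s$ and $-\eta_s-s$. They have the same function $N$. For the first, $H(2\pi i)=0$, so $D(2\pi i)=0$.

For the second, $H(z)=1+(e^z-1)/z$ does not vanish at $n+2\pi i$ for any $n\ge0$. Also $M(2\pi i)\ne0$, because the product of $I$ with a suitable independent variable is exponential \cite{BY01} and the gamma function has no zeros. So $D(2\pi i)\neq0$, by (\ref{Dn}).

The two probability densities $\Theta$ are thus different, and their ratio is periodic and not constant. By (\ref{llt}), the ratio of the two distribution functions has no limit at $0$. Hence the bounds in Theorem~\ref{teo1} cannot in general be replaced by an equivalence with a constant.
\end{remark}

\subsection{Proof of assertion (ii)}

We use the following facts; see \cite[Section 5]{LV}. Log-concavity is preserved by convolution. If $g$ is a log-concave density with mean $0$ and variance $1$, then, with absolute constants,
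\begin{equation}\label{lc}
c\le g(0)\le\sup g\le1,\qquad\int|x|^3g(x)dx\le C,\qquad\Big|\frac{g(x)}{g(0)}-1\Big|\le C|x|\quad\text{for }|x|\le c.
\end{equation}
In particular, $p(s)\asymp1/\sigma(s)$. We need two further observations.

First, $\sigma(s)\to\infty$. Indeed, $|v'|\le Cv^{3/2}$, so $v^{-1/2}$ is Lipschitz. Suppose that $\sum_nv(s_0+n)<\infty$ for some $s_0\in[1,2]$. Then $v\le4v(s_0+n)$ on $[s_0+n,s_0+n+1]$ for large $n$. So $\int_1^\infty v<\infty$ and $\er(Y_s)$ is bounded, which contradicts $b=\infty$. By Dini's theorem, the series diverges uniformly in $s_0\in[1,2]$.

Second, we have
\begin{equation}\label{epsv}
\varepsilon_j\sqrt{v(i)}\le Ce^{-cj},\qquad1\le i\le j.
\end{equation}
To see this, fix $a>\delta$. The density of $Y_i$ at $a$ is at most $v(i)^{-1/2}$, so $\Lambda(i)\ge N(a)e^{ia}\sqrt{v(i)}$. As $Y_i$ is stochastically increasing in $i$,
$$\Lambda(j)/\Lambda(i)=\er(e^{(j-i)Y_i})\ge e^{(j-i)a}\pr(Y_1\ge a).$$
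Hence $\Lambda(j)\ge ce^{ja}\sqrt{v(i)}$, which gives (\ref{epsv}).

Now let $u=\log(1/t)\to\infty$, $s=s(t)$ and $\sigma=\sigma(s)$. The function $s\mapsto\er(T_s)$ is increasing, unbounded and right-continuous, and its jumps have size $\er(Y_1)$. So $s\to\infty$ and $u=\er(T_s)+O(1)$.

Fix a test function $\varphi$ and a small $\gamma>0$. In what follows, indices run over $\Gamma_s$. Let $r$ be the largest element of $\Gamma_s$ with $\sum_{j<r}v(j)\le\gamma^2\sigma^2$. Write
$$T_s=T'+T'',\qquad T'=\sum_{j<r}Y_j,\qquad T''=\sum_{j\ge r}Y_j.$$
We have $\sum_{j\le r}v(j)>\gamma^2\sigma^2$. Hence $r\to\infty$, and $v(i)\ge\gamma^2\sigma^2/r$ for some $i\le r$. Replace the factors $\widetilde\chi_j$ in (\ref{prod}) by $\chi_j$, one at a time. Lemma~\ref{four} and (\ref{epsv}) give
$$\int_{-As}^{As}\big|\er(e^{iyZ_s})-\er(e^{iyZ_r})\er(e^{iyT''})\big|\,dy\le Cr^4\sum_{j\ge r}\varepsilon_j\le\frac{Cr^5e^{-cr}}{\gamma\sigma}=o(1/\sigma).$$
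Let $g$ be the density of $T''$. Applying (\ref{inv}) to $Z_s$, and to the independent sum $Z_r+T''$, we obtain
\begin{equation}\label{approx}
s\er\varphi\big(s(Z_s-u)\big)=\int\varphi(x)\,\er g(u+x/s-Z_r)\,dx+o(1/\sigma).
\end{equation}

We next locate $Z_r$. For each fixed $w\in\re$, we claim that
$$\er(e^{iwZ_r/\sigma})-\er(e^{iwT'/\sigma})\to0.$$
Indeed, fix $L\ge1$, take $l\in\Gamma_s\cap[L,L+1)$, and apply (\ref{prod}) between $l$ and $r$ with $y=w/\sigma$. By Lemma~\ref{four}, replacing the $\widetilde\chi_j$ by $\chi_j$ causes an error $O(e^{-cL})$. The terms $\er(e^{iwZ_l/\sigma})$ and $\chi_j(w/\sigma)$, $j<l$, all tend to $1$. Letting $L\to\infty$ proves the claim.

Thus $(Z_r-\er T')/\sigma$ and $(T'-\er T')/\sigma$ are both tight and have the same subsequential limits in law. These limits have second moment at most $\gamma^2$, so
$$\limsup\pr\big(|Z_r-\er T'|\ge\sqrt\gamma\,\sigma\big)\le\gamma.$$

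The variance of $T''$ lies between $(1-\gamma^2)\sigma^2$ and $\sigma^2$. Put $g_0=g(\er T'')$. By (\ref{lc}), $g\le Cg_0$, and $|g(\er T''+w)/g_0-1|\le C\sqrt\gamma$ for $|w|\le2\sqrt\gamma\sigma$. Since $u=\er T'+\er T''+O(1)$, for each fixed $x$ we get
$$\limsup\big|\er g(u+x/s-Z_r)/g_0-1\big|\le C\sqrt\gamma.$$
In the same way, Chebyshev's inequality gives $p(s)=\er g(\er T_s-T')=g_0(1+O(\sqrt\gamma))$. The constants in these two estimates are absolute. Insert them in (\ref{approx}), use Fatou's lemma, and let $\gamma\to0$. We find that
$$\frac{s\er\varphi\big(s(Z_s-u)\big)}{p(s)}\longrightarrow\int\varphi.$$
With (\ref{tilt}), this proves that $F(u)\sim p(s)M(s)e^{-su}/s$.

Finally, suppose that $R''(x)\asymp x^{\beta-2}$. The mode $x_s$ of $Y_s$ satisfies $x_s\asymp s^{1/(\beta-1)}$. Put $w_s=x_s^{1-\beta/2}=o(x_s)$. Between $x_s$ and $x_s\pm w_s$, the logarithm of the density of $Y_s$ drops by an amount bounded away from $0$ and $\infty$. By concavity, the maximum of this density is of order $1/w_s$. Then (\ref{lc}) gives
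$$v(s)\asymp w_s^2\asymp s^{(2-\beta)/(\beta-1)}.$$
The exponent is larger than $-1$, so $\max_{j\in\Gamma_s}v(j)=o(\sigma^2)$. By the third moment bound in (\ref{lc}) and Lyapunov's theorem, $(T_s-\er T_s)/\sigma$ is asymptotically standard normal. Its densities are equicontinuous at $0$, again by (\ref{lc}). Hence $\sigma(s)p(s)\to1/\sqrt{2\pi}$. \qed

\end{document}
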